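# Leibniz equals Markov: noncommutative resistance networks and their quotients on arbitrary unital C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rieffel proved that on a finite-dimensional C\*-algebra every real completely Markov form comes from a derivation. He deduced that quotients of real connected energy forms are energy forms. We prove both results on arbitrary unital C\*-algebras, with no trace or state, and show that the completely Markov property is equivalent to the completely Leibniz property. Without any matricial hypothesis, we show that every quotient of a closed Hilbertian Leibniz \*-seminorm is Leibniz. We also extend the representation theorem to non-quadratic seminorms, and classify the quotients of non-real energy forms in finite dimensions.

## 1. Introduction

### Definitions

Throughout, $\mathcal A$ is a dense unital \*-subalgebra of a unital C\*-algebra $A$. Norms, spectra and positivity refer to $A$.

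A seminorm $L$ on $\mathcal A$ is:

- *Leibniz* if $L(1)=0$ and $L(ab)\le L(a)\|b\|+\|a\|L(b)$;
- *strongly Leibniz* if, in addition, $L(a^{-1})\le\|a^{-1}\|^2L(a)$ whenever $a,a^{-1}\in\mathcal A$;
- *Markov* if $L(p(x))\le\|p'\|_I\,L(x)$ for all $x=x^*$, all real polynomials $p$ and all compact intervals $I\supset\sigma(x)$, where $\|\cdot\|_I$ is the supremum on $I$;
- *closed* if $\mathcal A$ is complete for $\|\cdot\|+L$.

The last two notions also make sense for seminorms on the self-adjoint part $\mathcal A_{sa}$. The Markov condition of [R1], which uses all Lipschitz functions, implies ours.

A *form* is a positive semidefinite sesquilinear form $\mathcal E$ on $\mathcal A$, linear in the second variable, with $\mathcal E(1,1)=0$. Its seminorm $L_{\mathcal E}(a)=\mathcal E(a,a)^{1/2}$ is called *Hilbertian*. The form is *real* if $\mathcal E(a^*,b^*)=\mathcal E(b,a)$, or equivalently if $L_{\mathcal E}(a^*)=L_{\mathcal E}(a)$. On $M_n(\mathcal A)$ put
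$$\mathcal E_n(X,Y)=\sum_{j,k}\mathcal E(x_{jk},y_{jk}).$$
A form has a property if its seminorm does. It has the property *completely* if every $\mathcal E_n$ has it.

A *Hilbert bimodule* is a Hilbert space with commuting unital \*-representations of $A$ and $A^{op}$. An *energy form* is a form $\mathcal E(a,b)=\langle\partial a,\partial b\rangle$, where $\partial$ is a derivation from $\mathcal A$ into a Hilbert bimodule. If $\dim A<\infty$, these are exactly the energy forms of Rieffel's Riemannian metrics: for a faithful trace $\tau$, his $A$-valued inner product is recovered from $\tau(\langle\omega,\omega'\rangle_A\,h)=\langle\omega,\omega'h\rangle$.

Let $\pi:A\to B$ be a surjective unital \*-homomorphism of C\*-algebras, and put $\mathcal B=\pi(\mathcal A)$. The *quotient seminorm* on $\mathcal B$ is
$$L^\pi(b)=\inf\{L(a):a\in\mathcal A,\ \pi(a)=b\}.$$
A quotient of a Hilbertian seminorm is Hilbertian, so each form $\mathcal E$ has a quotient form $\mathcal E^\pi$. It is real if $\mathcal E$ is.

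### Previous results

For $\dim A<\infty$, Rieffel proved the following.

- A real completely Markov form is an energy form, and hence completely Leibniz [R1, Theorem 10.1].
- A quotient of a real energy form with null space $\mathbb C1$ is again such a form, and hence Leibniz [R1, Theorem 12.2].

The second result addresses one of the questions that motivate [R1]: which conditions ensure that quotients of Leibniz seminorms are Leibniz?

In infinite dimensions, Sauvageot [S] and Cipriani–Sauvageot [CS] represent regular completely Dirichlet forms by derivations. They require a faithful trace $\tau$ and closedness on $L^2(A,\tau)$. Wirth [W] and Vernooij–Wirth [VW1, VW2] replace the trace by a faithful normal state. Their forms are closed on the corresponding $L^2$-space, their Markov property is relative to the state, and their derivations are twisted by the modular group. For commutative algebras there are representation theorems without a reference measure [Al, H], and quotients ("traces") of Dirichlet forms are classical; see [BBST].

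These results do not yield a general quotient theorem, because a quotient of a C\*-algebra with a faithful trace may have no trace at all. I know of no earlier general noncommutative quotient theorem beyond Rieffel's, and no earlier derivation of the Markov property from the Leibniz inequality.

### New results

**Theorem A.** *For a real form $\mathcal E$ on $\mathcal A$, the following are equivalent.*

1. *$\mathcal E$ is an energy form.*
2. *$\mathcal E$ is completely Markov.*
3. *$\mathcal E$ is completely Leibniz.*
4. *$\mathcal E_n(a^*a,bb^*)\le0$ for every $n$, every row $a\in M_{1,n}(\mathcal A)$ and every column $b\in M_{n,1}(\mathcal A)$ with $ab=0$.*

*If $\mathcal A$ is commutative, these conditions hold as soon as $L_{\mathcal E}$ is Leibniz.*

No trace, closability, or stability of $\mathcal A$ under functional calculus is assumed. The implication (3)⇒(2) is the converse of Rieffel's.

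**Theorem B.** *Let $\mathcal E$ be a closed real form on $\mathcal A$, let $L=L_{\mathcal E}$, and let $\pi:A\to B$ be any quotient.*

1. *If $\mathcal E$ is an energy form, then $\mathcal E^\pi$ is a closed real energy form. In particular it is completely strongly Leibniz.*
2. *Suppose only that $L$ is Leibniz. Then $L$ is Markov, and for each $b\in\mathcal B$ and $\varepsilon>0$ there is a lift $a\in\mathcal A$ of $b$ with*
$$\|a\|\le\|b\|+\varepsilon,\qquad L(a)\le L^\pi(b)+\varepsilon. \tag{1}$$
*The quotient $L^\pi$ is closed, Leibniz and Markov. If $\dim B<\infty$, it is strongly Leibniz.*

Closedness is automatic in finite dimensions. It also holds on $A\cap\operatorname{dom}\mathcal E$ for any form closed on $L^2(A,\tau)$, with $\tau$ a faithful tracial state. Part (2) covers strictly more seminorms than Rieffel's theorem already on $M_4$ (Example 1).

Next we drop the assumption that the seminorm is Hilbertian. A *matricial seminorm* is a sequence $L=(L_n)$ of seminorms on the real spaces $M_n(\mathcal A)_{sa}$ such that $L_m(\alpha X\alpha^*)=L_n(X)$ for all scalar isometries $\alpha:\mathbb C^n\to\mathbb C^m$. We usually omit the index. Call $L$ *subadditive* if
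$$L(X\oplus Y)^2\le L(X)^2+L(Y)^2,$$
and *additive* if equality always holds.

**Theorem C.** *Let $L$ be a matricial seminorm.*

1. *$L$ is completely Markov if and only if it obeys the following comparison principle: $L(X)\le L(Y)$ whenever $X,Y\in M_n(\mathcal A)_{sa}$ satisfy $\mathcal E_n(X,X)\le\mathcal E_n(Y,Y)$ for all real energy forms on the unital \*-algebra generated by their entries.*
2. *$L$ is completely Markov and subadditive if and only if $L_n(X)^2=\sup_{\mathcal E\in\mathcal F}\mathcal E_n(X,X)$ for some family $\mathcal F$ of real energy forms on $\mathcal A$.*
3. *$L$ is completely Markov and additive if and only if $L_n(X)^2=\mathcal E_n(X,X)$ for a single real energy form.*
4. *If $L_1$ is closed, each of these three properties passes to all quotients.*

*Consequently, if a supremum of real energy seminorms is finite and closed on $\mathcal A$, then each of its quotients is again such a supremum, and is therefore strongly Leibniz.*

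Part (3) is a converse, on self-adjoint matrices, to Rieffel's theorem that energy seminorms are $\mathcal L^2$-matricial and Markov [R1, §5]. The parallelogram law is here a conclusion.

Finally, we determine what happens without reality.

**Theorem D.** *A form $q$ on a finite-dimensional C\*-algebra $B$ is a quotient of an energy form on a finite-dimensional C\*-algebra if and only if its null space $D$ is a subalgebra (not necessarily self-adjoint). One can take $A=B\oplus M_{\dim B}\oplus M_{\dim D}$. If $D=\mathbb C1$, the energy form can be chosen with null space $\mathbb C1$.*

Thus, if reality is omitted from Rieffel's quotient theorem, *every* form with null space $\mathbb C1$ occurs as a quotient. This gives explicit Leibniz seminorms with non-Leibniz quotients (Example 2). Rieffel remarks in [R3, §3] that he knows no specific example.

Besides textbook facts, we use the Russo–Dye theorem [RD]: the unit ball of a unital C\*-algebra is the closed convex hull of its unitaries, and unital positive maps are contractions.

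## 2. Proof of Theorem A

Write $L_n$ for the seminorm of $\mathcal E_n$, and $L=L_1$. Each $L_n$ vanishes on scalar matrices. Since $\mathcal E$ is real, $\mathcal E_n(X,Y)$ is real when $X$ and $Y$ are self-adjoint.

### (1) implies (2) and (3)

This direction is known [S; R1, §§4–5], and does not need reality. If $\partial$ takes values in $H$, then applying it entrywise gives a derivation into the Hilbert $M_n(A)$-bimodule $M_n(H)$. The product rule and the identity $\partial(X^{-1})=-X^{-1}(\partial X)X^{-1}$ give the strong Leibniz property.

For $X=X^*$ we have $\partial p(X)=\tilde p(X_\ell,X_r)\,\partial X$. Here $X_\ell,X_r$ are the commuting left and right actions of $X$, and $\tilde p(s,t)=(p(s)-p(t))/(s-t)$. Since $|\tilde p|\le\|p'\|_I$ on $I\times I$, the Markov property follows.

### The form on one-forms

Put $\beta(a,b)=\mathcal E(a^*,b)$. By reality, $\beta$ is a symmetric bilinear form with $\overline{\beta(a,b)}=\beta(a^*,b^*)$. Also $\beta(1,\cdot)=0$.

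Give $\mathcal A\otimes\mathcal A$ the bimodule structure $x(a\otimes b)y=xa\otimes by$. Following the idea of [S, CS], define a Hermitian form on it by
$$\langle a\otimes b,\;a'\otimes b'\rangle=-\tfrac12\,\beta(a^*a',\,b'b^*).$$
Directly from this formula,
$$\langle x\omega y,\omega'\rangle=\langle\omega,x^*\omega'y^*\rangle .$$

Let $\Omega$ be the kernel of multiplication $\mathcal A\otimes\mathcal A\to\mathcal A$. The map $da=a\otimes1-1\otimes a$ is a derivation into $\Omega$, and the elements $(da)b$ span $\Omega$. Expanding gives
$$2\langle da,(db)h\rangle=\beta(a^*,bh)+\beta(b,ha^*)-\beta(a^*b,h). \tag{2}$$
In particular, $\langle da,db\rangle=\mathcal E(a,b)$.

For $\omega=\sum_{i=1}^n a_i\otimes b_i$, let $a$ be the row $(a_i)$ and $b$ the column $(b_i)$. Then
$$\langle\omega,\omega\rangle=-\tfrac12\,\mathcal E_n(a^*a,bb^*). \tag{3}$$
So condition (4) says exactly that $\langle\cdot,\cdot\rangle$ is positive semidefinite on $\Omega$.

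We will use the estimates
$$L(ab)\le8\big(L(a)\|b\|+\|a\|L(b)\big),\qquad L(h^2)\le2\|h\|L(h)\quad(h=h^*). \tag{$*$}$$
They hold if $L$ is Leibniz. They also hold if $\mathcal E$ is completely Markov. To see the first, normalize $\|a\|=\|b\|=1$ and put
$$X_{a,b}=\begin{pmatrix}0&a&0\\a^*&0&b\\0&b^*&0\end{pmatrix}.$$
Since $ab$ is an entry of $X_{a,b}^2$,
$$L(ab)\le L_3(X_{a,b}^2)\le2\|X_{a,b}\|L_3(X_{a,b})\le8\big(L(a)+L(b)\big).$$

The inequality in condition (4) is purely algebraic and does not see the norm of $A$. **Condition (4) of Theorem A is therefore to be taken together with the estimates $(*)$.** As just shown, each of (1), (2) and (3) implies $(*)$, so the equivalence of these three conditions carries no extra hypothesis.

### (4), with $(*)$, implies (1)

We must show that the two actions on $\Omega$ are bounded. Fix $\omega\in\Omega$ and put $\varphi(h)=\langle\omega,h\omega\rangle$. This is a finite linear combination of terms $\beta(a_i^*ha_j,b_jb_i^*)$. By $(*)$,
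$$|\varphi(h)|\le C_\omega\big(\|h\|+L(h)\big).$$
For $h=h^*$, Cauchy–Schwarz gives $|\varphi(h)|^2\le\varphi(1)\varphi(h^2)$. Iterating,
$$|\varphi(h)|\le\varphi(1)^{1-2^{-m}}\,\varphi(h^{2^m})^{2^{-m}}.$$
By $(*)$ we have $L(h^{2^m})\le2^m\|h\|^{2^m-1}L(h)$. Letting $m\to\infty$ gives $|\varphi(h)|\le\varphi(1)\|h\|$.

Taking $h=x^*x$ yields $\langle x\omega,x\omega\rangle\le\|x\|^2\langle\omega,\omega\rangle$. The same argument applies to the right action. The Hausdorff completion of $\Omega$ is therefore a Hilbert bimodule, and $d$ represents $\mathcal E$.

### (3) implies (4)

Let $Z\in M_n(\mathcal A)$ satisfy $\operatorname{Re}Z\ge\delta>0$. For small $t>0$ we have $\|1-tZ\|\le1$. The Leibniz inequality for $(1-tZ)^2$ then gives
$$L_n(2Z-tZ^2)\le2L_n(Z).$$
Square, cancel, divide by $t$ and let $t\to0$. This gives $\operatorname{Re}\mathcal E_n(Z,Z^2)\ge0$. Applying this to $Z+\delta$ and letting $\delta\to0$ extends it to all $Z$ with $\operatorname{Re}Z\ge0$.

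Take $Z=iX+rH$ with $X=X^*$, $H\ge0$ and $r>0$. Then
$$\operatorname{Re}\mathcal E_n(Z,Z^2)=r\big[\mathcal E_n(X,XH+HX)-\mathcal E_n(X^2,H)\big]+r^3\mathcal E_n(H,H^2).$$
Dividing by $r$ and letting $r\to0$,
$$\mathcal E_n(X^2,H)\le\mathcal E_n(X,XH+HX). \tag{4}$$
This step used the Leibniz inequality at level $n$ only.

Now let $ab=0$, and apply inequality (4) at level $1+n$ to
$$X=\begin{pmatrix}0&a\\a^*&0\end{pmatrix},\qquad H=\begin{pmatrix}0&0\\0&bb^*\end{pmatrix}.$$
Here $XH=HX=0$, so $\mathcal E_n(a^*a,bb^*)\le0$.

### (2) implies (4)

Let $ab=0$. Adding the zero terms $1\otimes0$ and $0\otimes1$ to $\omega=\sum a_i\otimes b_i$ does not change the value of (3). So we may assume
$$k=aa^*\ge1,\qquad l=b^*b\ge1.$$
Put $Y=a^*a$ and $Z=bb^*$, so that $YZ=0$. Fix $s>0$ and let $X=Y-sZ$. For any polynomial $p(t)=tq(t)$,
$$p(X)=a^*q(k)\,a-s\,b\,q(-sl)\,b^*. \tag{5}$$

Define
$$F(t)=\begin{cases}t,&t\ge0,\\ t(1+t/s)^2,&-s\le t\le0,\\ 0,&t\le-s.\end{cases}$$
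Then $F$ is $C^1$ and $|F'|\le1$. Choose $R>\|k\|+s\|l\|$ and real polynomials $p_m(t)=tq_m(t)$ converging to $F$ in $C^1[-R,R]$. Then $q_m\to1$ in $C^1[1,R]$ and $q_m\to0$ in $C^1[-R,-s]$.

By the Markov property, $q_m(k)-1$ and $q_m(-sl)$ tend to $0$ in $L$ as well as in norm. By (5) and $(*)$, it follows that $L_n(p_m(X)-Y)\to0$. Hence
$$L_n(Y)=\lim_m L_n(p_m(X))\le L_n(Y-sZ).$$
Squaring gives $2\mathcal E_n(Y,Z)\le s\,\mathcal E_n(Z,Z)$. Let $s\to0$.

### The commutative case

Assume that $\mathcal A$ is commutative and $L$ is Leibniz. Put $\Gamma_{a,b}(h)=\langle da,(db)h\rangle$. By formula (2) and inequality (4) with $n=1$, the functional $\Gamma_{x,x}$ is positive for $x=x^*$.

By formula (2) and commutativity, $\Gamma_{x,y}=\Gamma_{y,x}$ for self-adjoint $x,y$. Hence
$$\Gamma_{x+iy,\,x+iy}=\Gamma_{x,x}+\Gamma_{y,y}$$
is positive, and thus bounded. By polarization, each $\Gamma_{a,b}$ is a complex measure on the spectrum of $A$.

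Given $a_1,\dots,a_n$, write $\Gamma_{a_i,a_j}=g_{ij}\,\mu$ for a common positive measure $\mu$. Testing on a countable dense subset of $\mathbb C^n$ shows that $(g_{ij})$ is positive semidefinite almost everywhere. For $\omega=\sum(da_i)b_i$ we obtain
$$\langle\omega,\omega\rangle=\int\sum_{i,j}\bar b_i\,g_{ij}\,b_j\,d\mu\ge0 .$$
Since $(*)$ holds, $\mathcal E$ is an energy form. ∎

**Corollary 1.** *Every Hilbertian Leibniz \*-seminorm is Markov.*

*Proof.* Given $x=x^*$, apply the commutative case to the algebra of polynomials in $x$. ∎

## 3. Proof of Theorem B

The first lemma is the truncation argument of [R1, Proposition 12.1].

**Lemma 2.** *Let $L$ be a closed Markov seminorm on $\mathcal A_{sa}$. If $x\in\mathcal A_{sa}$ and $F\in C^1(\mathbb R)$ is real with bounded derivative, then $F(x)\in\mathcal A$ and $L(F(x))\le\|F'\|_\infty L(x)$. Every quotient of $L$, on $\mathcal B_{sa}$, is Markov.*

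*Proof.* Let polynomials $p_m$ converge to $F$ in $C^1$ on an interval containing $\sigma(x)$. By the Markov property, $(p_m(x))$ is Cauchy for $\|\cdot\|+L$. This proves the first assertion.

Let $y\in\mathcal B_{sa}$, $I\supset\sigma(y)$ and $p$ be given. Extend $p$ from $I$ along its tangent lines at the endpoints. The resulting $F$ satisfies $\|F'\|_\infty=\|p'\|_I$. For every self-adjoint lift $x$ of $y$, the element $F(x)$ lifts $p(y)$. Take the infimum over $x$. ∎

For a \*-seminorm, the quotient at a self-adjoint element can be computed from self-adjoint lifts, by taking real parts. So Lemma 2 applies to real forms.

### Simultaneous lifting

Assume that $L$ is Leibniz. By Corollary 1 and Lemma 2, both $L$ and $L^\pi$ are Markov. We now prove (1). The relevance of such lifts to the Leibniz property is discussed in [R2, §5].

In the Hilbert space completion of $(\mathcal A,\mathcal E)$, let $P$ be the projection onto the closure of the image of $\mathcal A\cap\ker\pi$. Then $\kappa(a)=\|Pa\|_{\mathcal E}$ is a seminorm, and
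$$L(a)^2=L^\pi(\pi a)^2+\kappa(a)^2. \tag{6}$$
Define
$$\nu(b)=\sup_{\delta>0}\ \inf\{\|a\|:\ \pi(a)=b,\ \kappa(a)<\delta\}.$$
This function is subadditive and absolutely homogeneous. It suffices to show that $\nu(b)\le\|b\|$.

**Step 1: self-adjoint elements.** Let $b=b^*$ have spectrum in $[s_0,s_1]$, and let $\eta>0$. Choose $F\in C^1(\mathbb R)$ with $|F'|\le1$, equal to the identity on $[s_0,s_1]$, and with range in $[s_0-\eta,s_1+\eta]$. If $x$ is a self-adjoint lift of $b$, so is $F(x)$, and $\kappa(F(x))\le\kappa(x)$ by (6).

So $b$ has self-adjoint lifts with spectrum in $[s_0-\eta,s_1+\eta]$ and arbitrarily small $\kappa$. In particular $\nu(b)\le\|b\|$. Therefore $\nu\le2\|\cdot\|$ on all of $\mathcal B$.

**Step 2: combinations of a partition of unity.** Let $K$ be the set of finite sums $b=\sum_{j=1}^m\zeta_jb_j$, where $|\zeta_j|\le1$ and the $b_j\in\mathcal B$ are positive, invertible in $B$, and sum to $1$. We claim that $\nu\le1$ on $K$.

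Fix $\eta,\delta>0$. By Step 1, choose lifts $a_j$ of $b_j$ with $0\le a_j\le2$ and $\kappa(a_j)<\delta$. Put
$$s=\sum_j a_j,\qquad c=\sum_j\zeta_ja_j.$$
Since $\pi(s)=1$ and $\pi(c)=b$, equation (6) gives
$$L(s)\le m\delta,\qquad L(c)\le L^\pi(b)+m\delta.$$
Also $\|c\|\le2m$.

Choose a $C^1$ function $G:\mathbb R\to[0,1]$, independent of $\delta$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[1+\eta,\infty)$. Put $g=G(s)$ and $a=gcg$. Then $\pi(g)=1$, so $a$ lifts $b$.

For positive elements $p_j$ one has $\|\sum\zeta_jp_j\|\le\|\sum p_j\|$, by factoring through the row $(p_j^{1/2})$. Hence
$$\|a\|\le\|gsg\|\le1+\eta.$$
The Leibniz inequality and Lemma 2 give
$$L(a)\le L(c)+2\|c\|L(g)\le L^\pi(b)+m\delta+4m^2\|G'\|_\infty\,\delta.$$
By (6), $\kappa(a)\to0$ as $\delta\to0$. Thus $\nu(b)\le1+\eta$, which proves the claim.

**Step 3: density.** The set $K$ is convex. We check that its norm closure contains each unitary $u\in B$. A fine continuous partition of unity $(f_j)_{j\le m}$ on the circle approximates $u$ by a sum $\sum\zeta_jf_j(u)$. Replace $f_j$ by $(1-\eta)f_j+\eta/m$ with $\eta$ small. Then approximate the first $m-1$ elements $f_j(u)$ by elements of $\mathcal B_{sa}$, and define the last so that the sum is $1$. Close enough approximations are positive and invertible.

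By Russo–Dye, $K$ is dense in the unit ball of $B$. Since $\nu$ is norm continuous by Step 1, we conclude that $\nu\le\|\cdot\|$. This proves (1).

Applying the Leibniz inequality to a product of two lifts satisfying (1) shows that $L^\pi$ is Leibniz. Moreover, (1) identifies $\|\cdot\|+L^\pi$ with the quotient norm of the Banach space $(\mathcal A,\|\cdot\|+L)$ by its closed subspace $\mathcal A\cap\ker\pi$. So $L^\pi$ is closed.

The last assertion of part (2) follows from the next lemma, applied to $\mathcal E^\pi$.

**Lemma 3.** *Let $\mathcal E$ be a real Markov form on a finite-dimensional C\*-algebra, with seminorm $L$. Then $L(a^{-1})\le\|a^{-1}\|^2L(a)$ for every invertible $a$.*

*Proof.* Write $\mathcal E(a,b)=\tau(a^*\Delta b)$ with $\tau$ a faithful trace. For $t>0$ put $R_t=(1+t\Delta)^{-1}$. This map is unital and preserves adjoints.

It is also positive, by the standard argument in [R1, Lemma 10.2]. Namely, for $y\ge0$ the element $R_ty$ is the unique minimizer of $tL(c)^2+\|c-y\|_\tau^2$ over $c=c^*$. Replacing $c$ by $c^+$ increases neither term; for the first term, use Lemma 2 and continuity of $L$.

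By Russo–Dye, $R_t$ is a contraction. For unitary $U$ and $k\ge0$ it follows that
$$\operatorname{Re}\tau\big(kU^*(U-R_tU)\big)\ge0.$$
Dividing by $t$ and letting $t\to0$ gives
$$\operatorname{Re}\mathcal E(Uk,U)\ge0. \tag{7}$$

Normalize $\|a^{-1}\|=1$. Write $a=u\sum_je^{s_j}p_j$, where $u$ is unitary, the $p_j$ are the spectral projections of $|a|$, and $s_j\ge0$. The matrix $c_{ij}=\operatorname{Re}\mathcal E(up_i,up_j)$ is symmetric. Apply (7) to
$$U=u\,|a|^{\pm i\xi},\qquad k=\sum_j\sinh(2s_j)\,p_j.$$
Averaging over the two signs and symmetrizing in the indices gives
$$\sum_{i,j}c_{ij}\,(\sinh2s_i+\sinh2s_j)\cos\big(\xi(s_i-s_j)\big)\ge0\qquad(\xi\in\mathbb R).$$
Now use the identities
$$\int_{\mathbb R}\frac{\cos(\xi s)\,d\xi}{2\cosh(\pi\xi/2)}=\frac1{\cosh s},\qquad \frac{\sinh2s+\sinh2t}{\cosh(s-t)}=e^{s+t}-e^{-s-t}.$$
They yield
$$0\le\sum_{i,j}c_{ij}\big(e^{s_i+s_j}-e^{-s_i-s_j}\big)=L(a)^2-L\big(u|a|^{-1}\big)^2.$$
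Since $u|a|^{-1}=(a^{-1})^*$, the lemma follows. ∎

### Proof of part (1)

Each $\mathcal E_n$ is closed, real and Markov. By Lemma 2, its quotient is Markov. Matrix entries can be lifted independently, so this quotient equals $(\mathcal E^\pi)_n$. Thus $\mathcal E^\pi$ is real and completely Markov. It is an energy form by Theorem A, and it is closed by part (2). ∎

## 4. Proof of Theorem C

The "if" directions in (1)–(3) follow because energy forms are completely Markov and additive. So assume that $L$ is completely Markov.

Constant polynomials give $L_1(1)=0$. Hence $L$ vanishes on scalar rank-one projections, and so on all self-adjoint scalar matrices.

Let $V=\mathcal A_{sa}$, and let $H_n=M_n(\mathbb C)_{sa}$ with the trace inner product. Then $M_n(\mathcal A)_{sa}=H_n\otimes_{\mathbb R}V$. Write $X=\sum_k u_k\otimes x_k$ with $(u_k)$ an orthonormal basis of $H_n$. The *Gram tensor*
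$$\gamma(X)=\sum_kx_k\otimes x_k\in V\otimes_{\mathbb R}V$$
does not depend on the basis. It satisfies $\gamma(X\oplus Y)=\gamma(X)+\gamma(Y)$.

Let $T_+$ be the cone of finite sums of squares $x\otimes x$. Then $T=T_+-T_+$ is the space of symmetric tensors. Every element of $T_+$ is the Gram tensor of a diagonal matrix.

**Lemma 4.** *$L(X)$ depends only on $\gamma(X)$.*

*Proof.* Let $G$ be the group of $g\in O(H_n)$ such that $g\otimes\mathrm{id}$ preserves $L_n$. It is closed, because seminorms are continuous on finite-dimensional spaces. We show that $G=O(H_n)$. This is clear for $n=1$, so let $n\ge2$.

Let $P\in H_n$ be a rank-one projection, and let $p(t)=t-2t^{m+1}/(m+1)$. Then $\|p'\|_{[0,1]}=1$. Apply the Markov inequality to $P+\varepsilon X$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. This gives
$$L\Big(X-\tfrac2{m+1}\big(PX+XP+(m-1)PXP\big)\Big)\le L(X).$$
Letting $m\to\infty$ gives $L(X-2PXP)\le L(X)$. On $H_n$, the map $u\mapsto u-2PuP=u-2\operatorname{tr}(Pu)P$ is the orthogonal reflection along $P$. Being an involution that does not increase $L$, it belongs to $G$.

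Let $S$ be the set of unit vectors whose reflections lie in $G$. It is closed and $G$-invariant. Suppose $u,w\in S$ make an angle that is an irrational multiple of $\pi$. The product of their reflections is then an irrational rotation, so $S$ contains the unit circle in their span.

Let $W$ be a subspace of maximal dimension whose unit sphere lies in $S$. The angles between rank-one projections fill an interval, so $\dim W\ge2$. Suppose $W\ne H_n$. The rank-one projections form a connected set of unit vectors spanning $H_n$, so one of them, $u$, lies outside $W\cup W^\perp$.

Each level set of $w\mapsto\langle u,w\rangle$ is nowhere dense in the unit sphere of $W$. By Baire's theorem, a dense set of unit vectors $w\in W$ make an angle with $u$ that is an irrational multiple of $\pi$. The corresponding circles are dense in the unit sphere of $W+\mathbb Ru$, which therefore lies in $S$. This contradicts maximality. So $G$ contains all reflections, and $G=O(H_n)$.

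Finally, suppose $\gamma(X)=\gamma(Y)$. Pad with zeros so that $X,Y\in H_n\otimes V'$ for some finite-dimensional $V'\subset V$. View $X$ and $Y$ as linear maps from the dual of $V'$ to $H_n$. Equality of the Gram tensors says that $\|X\varphi\|=\|Y\varphi\|$ for all $\varphi$. Hence $Y=(g\otimes\mathrm{id})X$ for some $g\in O(H_n)$. ∎

We can now define $Q:T_+\to[0,\infty)$ by $Q(\gamma(X))=L(X)^2$. It is positively homogeneous, and $\sqrt Q$ is subadditive.

Call $(g',g)$ a *contraction pair* if $g=\gamma(X)$ and $g'=\gamma(p(X))$, where $\|p'\|_I\le1$ on some compact interval $I\supset\sigma(X)$. Positive multiples of contraction pairs are contraction pairs. Let $C\subset T$ be the convex cone of finite sums of the differences $g-g'$. Taking $p=0$ shows that $T_+\subset C$.

A linear functional $\ell$ on $T$ defines a Hermitian form on $\mathcal A$ by $\mathcal E(x,x)=\ell(x\otimes x)$ for $x\in V$, real polarization, and sesquilinear extension. It satisfies $\mathcal E_n(X,X)=\ell(\gamma(X))$. Thus $\ell\ge0$ on $C$ exactly when $\mathcal E$ is a real completely Markov form. By Theorem A:
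$$\text{the functionals nonnegative on }C\text{ are exactly the real energy forms.} \tag{8}$$

**Lemma 5.** *If $s,t\in T_+$ and $t-s\in C$, then $Q(s)\le Q(t)$.*

*Proof.* We first show that
$$Q(g'+w)\le Q(g+w) \tag{9}$$
for every contraction pair, given by $X,p,I$, and every $w=\gamma(W)\in T_+$.

Adding a large scalar to $W$ changes neither $L(X\oplus W)$ nor $L(p(X)\oplus W)$. So we may assume that $\sigma(W)$ lies in a compact interval $I'$ disjoint from $I$. Choose $F\in C^1(\mathbb R)$ with $|F'|\le1$, with $F'=p'$ on $I$, and with $F'=1$ on $I'$. Approximate $F$ in $C^1$ by polynomials $p_m$ on an interval containing $I\cup I'$. The Markov property gives
$$L(p_m(X)-p(X))\to0,\qquad L(p_m(W)-W)\to0.$$
Hence $L(p(X)\oplus W)=\lim L(p_m(X\oplus W))\le L(X\oplus W)$, which is (9). The case $p=0$ shows that $Q(w)\le Q(g+w)$.

Now write $t-s=G-G'$, where $G=\sum g_k$ and $G'=\sum g_k'$ for finitely many contraction pairs. Repeated use of (9) gives, for all $w\in T_+$,
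$$Q(s+G+w)=Q(t+G'+w)\le Q(t+G+w).$$
Replacing one copy of $s$ at a time gives $Q(Ns+G)\le Q(Nt+G)$ for every $N$. Therefore
$$\sqrt{Q(s)}\le\sqrt{Q(t+G/N)}\le\sqrt{Q(t)}+\sqrt{Q(G)/N}.$$
Let $N\to\infty$. ∎

**Proof of (3).** If $L$ is additive, then $Q$ extends to a linear functional on $T$. It is nonnegative on $C$ by the Markov property. Apply (8).

**Proof of (2).** If $L$ is subadditive, then
$$\widehat Q(u)=\inf\{Q(t):t\in T_+,\ t-u\in C\}$$
is a finite sublinear functional on $T$. It vanishes on $-C$, and it equals $Q$ on $T_+$ by Lemma 5.

Given $X$, the Hahn–Banach theorem provides a linear $\ell\le\widehat Q$ with $\ell(\gamma(X))=L(X)^2$. Then $\ell\ge0$ on $C$. By (8), $\ell$ is a real energy form. It is dominated by $L^2$ at every level and attains $L(X)^2$ at $X$. Let $\mathcal F$ consist of these forms.

**Proof of (1).** Let $X,Y$ satisfy the hypothesis of the comparison principle. By restricting $L$, we may assume that $\mathcal A$ is generated by their entries. Choose self-adjoint generators $x_1,\dots,x_r$ and put $e=\sum x_k\otimes x_k$.

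Call $u\in T$ *bounded* if $Me-u\in C$ for some $M\ge0$. The set $V_0$ of $x\in V$ with $x\otimes x$ bounded is a subspace, by the parallelogram identity for tensors. It contains the generators. It also contains $1$, because $(1\otimes1,0)$ is a contraction pair.

A Gram tensor $\gamma(Z)$ is bounded exactly when the entries of $Z$ lie in $V_0+iV_0$. Moreover,
$$4\|Z\|^2\gamma(Z)-\gamma(Z^2)\in C.$$
Taking $Z=X_{a,b}$ from Section 2 shows that $V_0+iV_0$ is an algebra. So $V_0=V$, and every element of $T$ is bounded.

Consequently $\rho(u)=\inf\{M\ge0:Me-u\in C\}$ is finite, sublinear, and zero on $-C$. Put $u_0=\gamma(X)-\gamma(Y)$. By Hahn–Banach there is a linear $\ell\le\rho$ with $\ell(u_0)=\rho(u_0)$. By (8), $\ell$ is a real energy form, so $\ell(u_0)\le0$ by hypothesis. Thus $\rho(u_0)=0$, and
$$\gamma(Y)+\varepsilon e-\gamma(X)\in C\qquad\text{for all }\varepsilon>0.$$
Lemma 5 gives $L(X)\le L(Y)+\sqrt{\varepsilon Q(e)}$. Let $\varepsilon\to0$.

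**Proof of (4).** By Lemmas 4 and 5,
$$\max_kL_1(x_k)\le L_n\Big(\sum_ku_k\otimes x_k\Big)\le\sum_kL_1(x_k).$$
So each $L_n$ is closed, and each $L_n^\pi$ is Markov by Lemma 2.

For a scalar isometry $\alpha$ we have $\gamma(Z)-\gamma(\alpha^*Z\alpha)\in T_+$, so $L(\alpha^*Z\alpha)\le L(Z)$. Conjugating and compressing lifts now shows that $L^\pi$ is a matricial seminorm. Similarly, deleting off-diagonal blocks does not increase $L$. So $L^\pi(X\oplus Y)$ can be computed from block-diagonal lifts, and subadditivity and additivity both pass to $L^\pi$.

For the final assertion, let $N=\sup_{\mathcal E\in\mathcal F}L_{\mathcal E}$ be finite and closed, and put $L_n(X)^2=\sup_{\mathcal F}\mathcal E_n(X,X)$. By reality, $N(x+iy)=L(x\oplus y)$ for self-adjoint $x,y$. Using diagonal lifts, we get $N^\pi(x+iy)=L^\pi(x\oplus y)$ on $\mathcal B$. Now apply (4) and (2). ∎

## 5. Proof of Theorem D

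The null space of an energy form is the kernel of a derivation, hence a unital subalgebra. In finite dimensions the infimum defining the quotient is attained. So the null space of the quotient is the image of this subalgebra. This proves necessity.

Conversely, suppose that $D$ is a subalgebra. It contains $1$. Let $K=L^2(B,\tau)$ for a faithful tracial state $\tau$, with $B$ acting by left multiplication $\lambda$. Choose an orthonormal basis $d_1=1,d_2,\dots,d_k$ of $D\subset K$. Write $q(b)$ for $q(b,b)$, and likewise for other forms.

Right multiplication by $d_j$ acts on $B/D$. For small $\theta>0$, the equation
$$q(b)=\tfrac12\,r(b)+\theta\sum_{j\ge2}r(bd_j) \tag{10}$$
has a positive definite Hermitian solution $r$ on $B/D$. Indeed, the right side is a linear function of $r$ that tends to $r/2$ as $\theta\to0$. So it is invertible for small $\theta$, and the solution tends to the positive definite form $2q$.

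Fix such a $\theta<1$. Put $\epsilon_1=1$, and for $j\ge2$ define $\epsilon_j>0$ by $\epsilon_j^2/(1+\epsilon_j^2)=\theta$. Define $\iota:\mathbb C^k\to K$ by $\iota e_j=\epsilon_jd_j$. Choose an invertible operator $S$ on $K$ with
$$\|Sv\|^2=r(v)+\|P_Dv\|^2,$$
where $P_D$ is the orthogonal projection onto $D$. Then $\min_{d\in D}\|S(v-d)\|^2=r(v)$.

On $A=B\oplus\operatorname{End}(K)\oplus M_k$ define
$$\partial(b,c,z)=\big(cS-S\lambda(b),\ \ cS\iota-S\iota z\big)\in\operatorname{End}(K)\oplus\operatorname{Hom}(\mathbb C^k,K).$$
Give the target the Hilbert–Schmidt norm. Let $(b,c,z)$ act on the left by $c$ on both summands, and on the right by $\lambda(b)$ and $z$ respectively. This is a Hilbert bimodule, and $\partial$ is the inner derivation determined by $(S,S\iota)$.

Fix $b$. As $c$ varies, $Z=cS-S\lambda(b)$ ranges over all of $\operatorname{End}(K)$, and
$$\|\partial(b,c,z)\|^2=\|Z\|_2^2+\sum_j\|\epsilon_jZd_j+w_j\|^2,\qquad w_j=S(\epsilon_j\,bd_j-\iota ze_j).$$
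Since the $d_j$ are orthonormal, the minimum over $Z$ is $\sum_j\|w_j\|^2/(1+\epsilon_j^2)$. As $z$ varies, the vectors $\iota ze_j$ range independently over $D$. Minimizing over $z$ and using (10) gives
$$\sum_j\frac{\epsilon_j^2}{1+\epsilon_j^2}\,r(bd_j)=q(b).$$
So $q$ is the quotient of the energy form of $\partial$.

If $\partial(b,c,z)=0$, then $b\in D$, and $b$ determines $c$ and $z$. Thus $\ker\partial=\mathbb C1$ when $D=\mathbb C1$. ∎

## 6. Examples

**Example 1: a real Leibniz form that is not an energy form.** On $M_4$, let $(v_j)$ be an orthonormal basis of $H_4$, let $w=\frac12\operatorname{diag}(1,1,-1,-1)$, and put
$$\mathcal E(a,a)=\sum_j\|[v_j,a]\|_2^2-\tfrac43\|[w,a]\|_2^2.$$
This expression is invariant under $a\mapsto a^*$. For $v=v^*$, the bilinear form $\beta$ associated with $\|[v,\cdot]\|_2^2$ is
$$\operatorname{tr}\big(v^2(xy+yx)\big)-2\operatorname{tr}(vxvy).$$
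For $\omega=\sum a_i\otimes b_i\in\Omega$, put $T_\omega(v)=\sum a_ivb_i$ and $X_{pq}=\sum_ib_ie_{qp}a_i$. Substituting in (3) gives
$$\langle\omega,\omega\rangle=\sum_j\|T_\omega v_j\|_2^2-\tfrac43\|T_\omega w\|_2^2=\sum_{p,q}\Big(\|X_{pq}\|_2^2-\tfrac43|\operatorname{tr}(wX_{pq})|^2\Big).$$

If $\omega$ has tensor rank at most $3$, then each $X_{pq}$ has rank at most $3$. Hence $|\operatorname{tr}(wX_{pq})|^2\le\frac34\|X_{pq}\|_2^2$, and $\langle\omega,\omega\rangle\ge0$. Taking $\omega=da$ shows that $\mathcal E$ is positive.

All elements of the span of $a\,db$ and $(da)b$ have tensor rank at most $3$, so the triangle inequality holds on that span. Positivity on $(\|a\|^2-a^*a)^{1/2}db$ gives $\langle a\,db,a\,db\rangle\le\|a\|^2\mathcal E(b,b)$, and the analogous bound holds on the right. Thus $\mathcal E$ is Leibniz, and Theorem B(2) applies to it.

On the other hand, every linear map on $M_4$ that kills $1$ equals $T_\omega$ for some $\omega\in\Omega$. For $T_\omega(v)=\operatorname{tr}(wv)e_{11}$ we get $\langle\omega,\omega\rangle=-\frac13$. By Theorem A, $\mathcal E$ is not an energy form.

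**Example 2: reality is needed in Theorem B.** On $\mathbb C^3$ let
$$q(f)=|f_1-2f_2+f_3|^2+\varepsilon^2|f_1-f_3|^2.$$
Its null space is $\mathbb C1$. By Theorem D, it is a quotient of an energy form on $\mathbb C^3\oplus M_3\oplus\mathbb C$ with null space $\mathbb C1$. For $f=(-1,0,1)$ we have
$$\|f\|=1,\qquad L_q(f)=2\varepsilon,\qquad L_q(f^2)=2.$$
So the quotient violates the Leibniz and Markov inequalities by an arbitrarily large factor. This also shows that [R1, Proposition 12.1] needs \*-invariance, which its proof uses in choosing a self-adjoint lift.

**Example 3: reality is needed in Theorem A.** On $M_2$ let $\mathcal E(a,a)=|a_{21}|^2$. The block identity $(XY)_{21}=X_{21}Y_{11}+X_{22}Y_{21}$ shows that $\mathcal E$ is completely Leibniz. It is completely Markov, because $\mathcal E_n(X,X)=\frac12\|[1_n\otimes e_{11},X]\|_2^2$ for $X=X^*$.

A derivation representing $\mathcal E$ would kill $e_{11}$, $e_{12}$ and $e_{22}$. Then $e_{12}\,\partial e_{21}=\partial e_{11}=0$, and so
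$$\partial e_{21}=e_{22}\,\partial e_{21}=e_{21}e_{12}\,\partial e_{21}=0.$$
This contradicts $\mathcal E(e_{21},e_{21})=1$.

**Example 4: closedness is needed in Theorem B.** Let $\mathcal A$ be the polynomials in $C[0,2]$, let $\mathcal E(f,f)=\int_0^2|f'|^2$, and let $\pi$ be restriction to $[0,1]$. Then $\pi$ is injective on $\mathcal A$, and
$$L^\pi(t^2)^2=\tfrac{32}{3}>8=\big(2\|t\|_{[0,1]}\,L^\pi(t)\big)^2.$$
So the quotient is not Leibniz.

## References

[Al] G. Allain, *Sur la représentation des formes de Dirichlet*, Ann. Inst. Fourier 25 (1975), 1–10.

[BBST] H. BelHadjAli, A. BenAmor, C. Seifert, A. Thabet, *On the construction and convergence of traces of forms*, arXiv:1706.08314.

[CS] F. Cipriani, J.-L. Sauvageot, *Derivations as square roots of Dirichlet forms*, J. Funct. Anal. 201 (2003), 78–120.

[H] M. Hinz, *Sup-norm-closable bilinear forms and Lagrangians*, arXiv:1407.1301.

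[R1] M. A. Rieffel, *Non-commutative resistance networks*, SIGMA 10 (2014), 064; arXiv:1401.4622.

[R2] M. A. Rieffel, *Leibniz seminorms for "Matrix algebras converge to the sphere"*, Clay Math. Proc. 11 (2010), 543–578; arXiv:0707.3229.

[R3] M. A. Rieffel, *Standard deviation is a strongly Leibniz seminorm*, New York J. Math. 20 (2014), 35–56; arXiv:1208.4072.

[RD] B. Russo, H. A. Dye, *A note on unitary operators in C\*-algebras*, Duke Math. J. 33 (1966), 413–416.

[S] J.-L. Sauvageot, *Quantum Dirichlet forms, differential calculus and semigroups*, Lecture Notes in Math. 1442 (1990), 334–346.

[VW1] M. Vernooij, M. Wirth, *Derivations and KMS-symmetric quantum Markov semigroups*, arXiv:2303.15949.

[VW2] M. Vernooij, M. Wirth, *The differential structure of generators of KMS-symmetric quantum Markov semigroups*, arXiv:2610.09678.

[W] M. Wirth, *The differential structure of generators of GNS-symmetric quantum Markov semigroups*, arXiv:2207.09247.
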